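\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sect}[1]{\vspace{0.5cm}\noindent{\large\bf #1}\vspace{0.4cm}\par}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}

\begin{document}
\begin{center}
{\Large\bf Exact plasmon dispersion and damping in a Coulomb quantum wire with smooth disorder}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

We determine the long-wavelength plasmon of a quantum wire with Coulomb interaction and forward-scattering disorder, without expanding in the disorder. We use the hydrodynamic (inhomogeneous Luttinger liquid) theory, with nonlinear screening of the random potential. For any potential in our class, which excludes depletion of the wire, we prove that the averaged plasmon line becomes a Lorentzian. Its position is found with an error smaller than its width. The width is proportional to $q^{2}|\ln qa|^{1/2}$, with an exact and strictly positive coefficient. For weak disorder this coefficient is of fourth order in the potential, so it is missed by the golden rule and by the lowest-order memory function.
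\vspace{0.7cm}

{\bf Keywords:} Quantum wires, Disorder, Forward scattering, Plasmon damping, Nonlinear screening, Line shape
\newpage

\sect{1. Introduction}

The plasmon of a clean wire of radius $a$ has the dispersion $\omega\sim q|\ln qa|^{1/2}$ [1]. Das Sarma and Hwang [2] found that short-range impurities, treated in the Born approximation, overdamp this mode at small $q$. A smooth potential behaves differently, because it does not backscatter electrons. Kopietz and Castilla [3] calculated the corresponding memory function to lowest order in the disorder strength $\gamma_0$. Grosu and Tugulan [4] inserted the resulting conductivity into the dielectric function. They obtained a reduced plasma frequency, no overdamping, and a damping rate proportional to $\gamma_0q^{2}|\ln qa|$.

Gramada and Raikh [5] described smooth disorder as a random modulation of the density of a Luttinger liquid. For a short-range interaction, they derived from the golden rule a plasmon mean free path proportional to $\omega^{-2}$. Bard, Protopopov and Mirlin [6] studied this model with weak uncorrelated disorder and added the plasmon anharmonicity. Dontsov, Aristov and Dmitriev [7] recalculated the conductivity to lowest order in the potential, for an interaction of finite range, and argued that the Drude peak survives. All these damping rates are perturbative. Results for strong disorder are known for {\it local} wave equations in layered media, where the mean wave decays exponentially [8]. They do not cover the Coulomb wire, whose wave equation is nonlocal and whose coefficients depend on the potential in a nonlinear and nonlocal way.

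In this paper we solve the Coulomb problem in the limit $q\to0$, to all orders in the disorder. We obtain the position, the width and the shape of the line. The two qualitative conclusions of Ref.[4] are confirmed, but the damping law is different. The wire screens the long-wavelength part of the potential, and the damping that remains comes from products of its short-wavelength components.

\sect{2. Model}

The wire has density $n(x)$, current $j(x)$ and a neutralizing background $n_0$. Its energy is
$$H=\int\Big[\frac{mj^{2}}{2n}+\mathcal E(n)+Un+\frac12(n-n_0)\,V(n-n_0)\Big]dx.\eqno{(1)}$$
The chemical potential $\mu=\mathcal E'$ is twice continuously differentiable, and $g=\mu'>0$. An example is the spinless Fermi gas, $\mu=\pi^{2}\hbar^2n^{2}/2m$. The operator $V$ is the Coulomb interaction on a cylinder, with Fourier transform
$$V(k)=2e^{2}I_0(|k|a)K_0(|k|a)=2e^{2}\int_0^\infty\frac{J_0^{2}(at)\,t\,dt}{t^{2}+k^{2}}.\eqno{(2)}$$
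Thus $V\simeq2e^2|\ln ka|$ at small $k$. The integral shows that $V$ decreases with $|k|$, that $k^2V$ increases, and that $|k^{l}\partial_k^{l}V|\le C_l$ for $l\ge1$.

The disorder is built from a white noise $W$:
$$U=\Theta(Z),\qquad Z(x)=\sqrt{\gamma_0}\int h(x-y)\,dW(y).\eqno{(3)}$$
Here $h\in L^1\cap L^2$ is real and $\int h\ne0$. The Gaussian field $Z$ has spectrum $\gamma_0C(k)$, with $C=|\hat h|^2$. A rounded version of the step spectrum of Refs.[3,4] is allowed. The function $\Theta$ clips the Gaussian tails, which would otherwise empty parts of the wire. It is nondecreasing, has a bounded continuous derivative, equals $Z$ near zero, and obeys $|\Theta|\le U_0$. We assume that $\mu$ takes the values $\mu(n_0)\pm2U_0$ at positive densities $n_\pm$. For the Fermi gas this means $2U_0<E_F$. The strength $\gamma_0>0$ is arbitrary. We write $\av X$ for the disorder average, $\tilde X=X-\av X$, and $\|X\|_r=\av{|X|^r}^{1/r}$.

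\step{Equilibrium density} The energy is strictly convex in $n$, and the equilibrium condition is
$$\mu(n)+U+V(n-n_0)={\rm const},\qquad\av n=n_0.\eqno{(4)}$$
Let $g_0$ be the minimum of $g$ on $[n_-,n_+]$. On this interval $\theta=1-g_0/g$ lies between $0$ and some $\theta_1<1$.

By Eq.(2), $V$ is a Stieltjes function of $k^2$. A nonzero function is Stieltjes exactly when its reciprocal is a complete Bernstein function [9]. Hence $V/(g_0+V)=(1+g_0/V)^{-1}$ is also Stieltjes. It equals $1$ at $k=0$ and vanishes at infinity. It is therefore the Fourier transform of a mixture $p(x)$ of the probability densities $\frac t2e^{-t|x|}$, and
$$\Lambda\equiv(g_0+V)^{-1}=(1-p\,*)/g_0.\eqno{(5)}$$
Put $\Psi=U+\mu(n)-\mu(n_0)-g_0(n-n_0)$. Then Eq.(4) reads $n-n_0=-\Lambda\Psi$, or
$$\mu(n)-\mu(n_0)=p*\Psi-U,\qquad\Psi=p*\Psi-g_0(n-n_0).\eqno{(6)}$$
After eliminating $n$, the right side of the second equation has derivative $\theta$ with respect to $p*\Psi$, and derivative $g_0/g\le1$ with respect to $U$. It preserves the bound $|\Psi|\le U_0$, because $p*\Psi=U_0$ gives $n\ge n_0$, and $p*\Psi=-U_0$ gives $n\le n_0$. So it is a contraction. Its fixed point gives a stationary density $n_-\le n(x)\le n_+$. For two potentials, iteration gives
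$$|n_1-n_2|\le\Pi*|U_1-U_2|,\qquad\Pi=g_0^{-1}\Big[\delta+\sum_{l\ge0}\theta_1^{l}\,p^{*(l+1)}\Big],\eqno{(7)}$$
where $\Pi$ has finite mass.

From now on $g$ and $\theta$ are evaluated at $n(x)$, and $\rho=m/n(x)$. The same iteration defines the bounded fields
$$\psi=\theta\,(g_0+p*\psi),\qquad\beta=(g_0+p*\psi)/g.\eqno{(8)}$$
They satisfy
$$\psi=(g-g_0)\beta,\qquad\beta=1-\Lambda\psi,\qquad g\beta+V\tilde\beta=g_0+\av\psi\equiv g_*.\eqno{(9)}$$
In particular $\av\beta=1$ and $g_*=\av{g\beta}$. The last relation in Eq.(9) is the derivative of Eq.(4) with respect to $n_0$. Thus $\beta=\partial n/\partial n_0$, and $g_*=d\av{\mu(n)}/dn_0$.

Let $\cD_y$ be the functional (Malliavin) derivative with respect to the white noise at $y$. By Eqs.(7) and (8), each of the fields $X=n,\Psi,\rho,g,\psi,\beta$, and each product of them, obeys
$$|\cD_yX(x)|\le w(x-y)\quad\hbox{for some deterministic } w\in L^1\cap L^2.\eqno{(10)}$$
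We use two standard consequences of the Clark--Ocone formula [10]. For functionals $A,A'$ of the noise and $2\le r<\infty$,
$$\|\tilde A\|_r^2\le C_r\!\int\!\|\cD_yA\|_r^2\,dy,\qquad|\av{\tilde A\tilde A'}|\le\int\!\|\cD_yA\|_2\|\cD_yA'\|_2\,dy.\eqno{(11)}$$
So the fields in Eq.(10) have integrable correlators and continuous spectra. Since $\Lambda(0)=0$, {\it the spectra of $n$ and $\beta$ vanish at $k=0$}.

\step{Density response} Small oscillations are described by a polarization $P$, with $j=\partial_tP$. They obey $\rho\,\partial_t^2P=-D(g+V)DP$, where $D=-i\partial_x$. This is the harmonic theory of Ref.[5], with the Coulomb interaction restored. The averaged density response is
$$\chi(q,\omega)=-q^{2}\big\langle e^{-iqx}\,[D(g+V)D-\omega^{2}\rho]^{-1}e^{iqx}\big\rangle.\eqno{(12)}$$
Define $\kappa=[V(q)+g_*]^{-1}$ and
$$\omega_q=q\,\sqrt{\frac{V(q)+g_*}{m\av{1/n}}},\eqno{(13)}$$
$$\Gamma_q=\frac{\sigma^{2}}{4}\,q\,\omega_q,\qquad\sigma^{2}=\frac{1}{\av\rho^{2}}\int\av{\tilde\rho(x)\tilde\rho(0)}\,dx.\eqno{(14)}$$
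Our main result is that, for every $\zeta$ with ${\rm Im}\,\zeta>0$,
$$\lim_{q\to0}\;\frac{2q}{\kappa}\,\chi\big(q,\omega_q(1+q\zeta)\big)=\frac{1}{\zeta+i\sigma^{2}/4},\eqno{(15)}$$
and that $\sigma^2>0$. In other words, the plasma frequency is $\omega_p=\omega_q-i\Gamma_q$, up to $o(\Gamma_q)$. We prove Eq.(15) in Sec.3 and study $\sigma^2$ in Sec.4.

\sect{3. Analytical results at arbitrary disorder strength}

We first reduce the nonlocal equation to a recursion for two wave amplitudes. We then take the white-noise limit of the recursion and average it exactly.

\step{Scaling and basic estimates} Fix a microscopic unit of length and put $\eps=q$. Measure $x$ in units of $1/q$, and $\rho$ in units of $\av\rho$. The probe then has wavevector $1$, and $V(k)$ stands for the former $V(qk)$. The kernels $p$ and $w$ are rescaled at fixed integral, so they concentrate at the origin. Both $\eps$ and $\kappa$ tend to zero. With $z=1+\eps\zeta$, Eq.(12) becomes $\chi=-(\kappa/\eps)\av{e^{-ix}P}$, where
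$$DP=\delta n,\qquad\Phi=\kappa(g+V)\,\delta n,\qquad D\Phi=z^{2}\rho P+\eps e^{ix}.\eqno{(16)}$$
Each of these fields is $e^{ix}$ times a stationary field, so its norms do not depend on $x$. The sign $\lesssim$ hides constants independent of $\eps$.

We use Mikhlin's theorem, transferred to stationary fields [11]. It states that a continuous symbol $m(k)$ acts on $\|\cdot\|_r$, $1<r<\infty$, with norm at most $C_r\sup(|m|+|km'|)$. We call this supremum the size of the symbol.

In the new units, Eq.(10) reads $|\cD_yX(x)|\lesssim\eps^{1/2}w(x-y)$. For a deterministic kernel $K$ and every finite $r$, Eq.(11) gives
$$\Big\|\int K\tilde X\,dy\Big\|_r\lesssim\eps^{1/2}\|K\|_{L^2}.\eqno{(17)}$$
Now multiply the integrand by a random field $u(y)=u(0)+\int_0^yu'$, and use H\"older's inequality. For $r'<r$,
$$\Big\|\int K\tilde Xu\,dy\Big\|_{r'}\lesssim\eps^{1/2}\Big[\|u\|_r\|K\|_{L^2}+\|Du\|_r\int_0^\infty\|K\|_{L^2(|y|>t)}\,dt\Big].\eqno{(18)}$$
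No independence between $u$ and $X$ is needed.

Multiply the last of Eqs.(16) by $P^*$ and average. The imaginary part gives $\|P\|_2\lesssim1$, and hence $\|D\Phi\|_2\lesssim1$. The real part gives $\kappa\|\delta n\|_2^2\lesssim1$. For $|k|\le1$ we have $\kappa|k|V(k)\lesssim1$, so this part of $\Phi=\kappa VDP+\kappa g\,\delta n$ is bounded as well. Next,
$$[1+\Lambda(g-g_0)]\,\delta n=\Lambda\Phi/\kappa.\eqno{(19)}$$
The operator on the left equals $(1-p*\theta)\,g/g_0$. Since $\theta\le\theta_1<1$, its inverse is bounded in every $\|\cdot\|_r$. Also $\Lambda(k)/\kappa\lesssim1+|k|$. Therefore
$$\|P\|_2+\|DP\|_2+\|\Phi\|_2+\|D\Phi\|_2\lesssim1.\eqno{(20)}$$

\step{The density is almost local in $\Phi$} Put $\Delta=\delta n-\beta\Phi$. From Eqs.(9) and (19),
$$[1+\Lambda(g-g_0)]\,\Delta=M(D)\Phi-[\Lambda,\Phi]\tilde\psi,\qquad M(k)=\frac{V(1)-V(k)}{g_0+V(k)}.\eqno{(21)}$$
The commutator equals $g_0^{-1}\int p(y)[\Phi(x)-\Phi(x-y)]\tilde\psi(x-y)\,dy$. We estimate it in $\|\cdot\|_{3/2}$. For $|y|\le1$ only the second term of Eq.(18) occurs. As $p$ is monotone in $|y|$, we have $\|p\|^2_{L^2(|y|>t)}\le t^{-1}\int_{|y|>t}p$. This part is therefore $o(\eps^{1/2})$, by dominated convergence. For $|y|>1$ we apply Eq.(18) on unit intervals, and obtain $\eps^{1/2}\sum_{l\ge1}p(l)=o(\eps^{1/2})$.

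For the other term, introduce
$$c(k)=\kappa[V(k)+g_*],\quad\Omega(k)=k^{2}c(k)-1,\quad f=(z^2\rho-1)P+\eps e^{ix},\quad Y=(g-g_*)\delta n.$$
Eqs.(16) become
$$\Phi=c(D)DP+\kappa Y,\qquad\Omega(D)P=f-\kappa DY.\eqno{(22)}$$
The operator $\cJ=(1+D^2)^{-3/8}$ has a square-integrable kernel with exponential decay. The field $(g-g_*)\beta$ has zero mean, by Eq.(9). Hence Eqs.(18) and (20) give
$$\|\cJ f\|_{3/2}\lesssim\eps^{1/2},\qquad\|\cJ Y\|_{3/2}\lesssim\eps^{1/2}+\|\Delta\|_{3/2}.\eqno{(23)}$$
The only zeros of $\Omega$ are $k=\pm1$. They are simple, and $M$ vanishes there. Thus
$$M\Phi=\frac{Mck}{\Omega}\,f-\kappa\,\frac{M}{\Omega}\,Y.\eqno{(24)}$$
The derivative bounds on $V$ give the following estimates.
\begin{itemize}
\item For $|k|\le\frac12$: $|\Omega|\ge\frac12$, $|M|\le1$ and $|Mc|\lesssim\kappa|\ln|k||$.
\item For $\frac12\le|k|\le2$: $\Omega=k^2-1+O(\kappa)$ and $M=O(\kappa)$, with all derivatives.
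\item For $|k|\ge2$: $\Omega\gtrsim k^2c$, $1/c\lesssim1+\ln|k|$ and $|M|\lesssim\kappa\ln^2|k|$.
\end{itemize}
The upper bounds persist under $k\partial_k$. So both symbols in Eq.(24), multiplied by $(1+k^2)^{3/8}$, have size $O(\kappa)$. It follows that $\|\Delta\|_{3/2}\lesssim\kappa(\eps^{1/2}+\|\Delta\|_{3/2})+o(\eps^{1/2})$, that is,
$$\|\Delta\|_{3/2}=o(\eps^{1/2}).\eqno{(25)}$$

\step{Wave amplitudes} Define $u=(u_+,u_-)^T$ by $u_\pm=e^{\mp ix}(P\pm\Phi)/2$. Then, exactly,
$$u'=Nu+\frac i2\Big[(z^2-1)\rho A_+u+\eps\binom{1}{-e^{2ix}}+\Delta\binom{e^{-ix}}{e^{ix}}\Big],\eqno{(26)}$$
$$N=\frac i2(\tilde\rho A_++\tilde\beta A_-),\qquad A_\pm=\begin{pmatrix}1&\pm e^{-2ix}\\ \mp e^{2ix}&-1\end{pmatrix}.\eqno{(27)}$$
Integrating over unit intervals, and using Eqs.(18) and (25), we find
$$\|u(y)-u(x)\|_{3/2}\lesssim\eps^{1/2}(1+|y-x|).\eqno{(28)}$$

\step{The resonant part of $\Delta$} The mean free path is of order $1/\eps$, so the term with $\Delta$ must be known to accuracy $o(\eps)$. We show that
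$$\Delta\binom{e^{-ix}}{e^{ix}}=D(\nu u+F)-\kappa Qu+o(\eps)\quad\hbox{in }\|\cdot\|_1.\eqno{(29)}$$
Here $\nu=-c'(1)=O(\kappa)$ and $\|F\|_{3/2}=o(\eps^{1/2})$. The random matrix $Q(x)$ satisfies
$$\|Q\|_r\lesssim\eps^{1/2},\qquad\av Q=O(\eps),\qquad\|\kappa\cD_yQ(x)\|_r\lesssim\eps^{1/2}w_1(x-y),\eqno{(30)}$$
with $\int w_1=o(1)$. We treat the first component. The second is the same with $k\to-k$.

Multiplying the second of Eqs.(16) by $\beta$ and using Eq.(9) gives
$$\Delta=[1-c(D)]DP-\kappa\,(\tilde\beta\,V\delta n-\delta n\,V\tilde\beta).\eqno{(31)}$$
Choose a real even function $b$ whose Fourier transform is smooth, equals $1$ near $0$, and is supported in $|k|<\frac14$. Then $e^{-ix}\Delta-b*(e^{-ix}\Delta)$ is the derivative of the convolution of $e^{-ix}\Delta$ with a fixed integrable kernel. By Eq.(25) it can be included in $DF$. It remains to integrate Eq.(31) against $t_x(y)=b(x-y)e^{-iy}$.

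The first term gives $D[e^{-ix}m(D)P]$, with $m(k)=\hat b(k-1)\,k[1-c(k)]/(k-1)$. The kernel of $m$ is $O(\kappa)$ and decays rapidly. Moreover $m(1)=\nu$ and $m(-1)=0$. By Eq.(28), $e^{-ix}m(D)P=\nu u_++O(\kappa\eps^{1/2})$, and the error is again included in $F$.

The last bracket of Eq.(31) does not change if a constant is subtracted from $V$. Write $V-V(1)=V_<+V_>$, with $V_<=[V-V(1)]\chi_0$. The even smooth cutoff $\chi_0$ equals $1$ for $|k|\le\frac14$ and vanishes for $|k|\ge\frac12$. By Eq.(22), $V_<\delta n=(kV_</\Omega)(f-\kappa DY)$. This field and its derivative are $O(\eps^{1/2})$ in $\|\cdot\|_{3/2}$, by Eq.(23). Eq.(18) then gives $\int t_x\tilde\beta V_<\delta n=O(\eps)$ in $\|\cdot\|_1$. The rest of the bracket gives $\int K_x\,\delta n\,dy$, where
$$K_x(y)=\int v_>(y-y')[t_x(y')-t_x(y)]\tilde\beta(y')\,dy'-t_x(y)\,(\chi_0M\tilde\psi)(y).\eqno{(32)}$$
Here $v_>$ is the kernel of $V_>$, and we used $V_<\tilde\beta=\chi_0M\tilde\psi$.

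The symbol $\partial_kV_>$ is odd, and $|\partial_k^lV_>|\lesssim(1+|k|)^{-l}$ for $l\ge1$. Splitting its sine transform at $k=1/|y|$ and integrating by parts shows that $yv_>(y)$ is bounded and decays rapidly. Hence the kernel in the first term of Eq.(32) is bounded, and decays rapidly in both $y-x$ and $y'-x$. The kernel of $\chi_0M$ is bounded in $L^2$ and in $L^\infty$, because $|\chi_0M|\le1$. After multiplication by $\kappa$ its $L^1$ norm tends to zero. Indeed $M=[g_0+V(1)]\Lambda-1$, and $\Lambda\chi_0$ has a kernel that tends to zero in $L^1$, since $p$ concentrates at the origin.

By Eq.(17), $\|K_x(y)\|_r$ is $O(\eps^{1/2})$ and decays rapidly in $y-x$. Eqs.(25) and (28) allow us to replace $\delta n(y)$ by $\beta(y)[u_+(x)e^{iy}-u_-(x)e^{-iy}]$, with total error $O(\eps)$. This defines $Q_{+\pm}(x)=\pm\int K_x\beta e^{\pm iy}dy$. Its mean is $O(\eps)$, because the kernels are bounded and the correlators have $L^1$ norm $O(\eps)$. Its functional derivative obeys Eq.(30), by the $L^1$ bounds on the kernels. All the $O(\eps)$ errors are multiplied by $\kappa\to0$, which proves Eq.(29).

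\step{Recursion over one wavelength} Let $T(x,y)$ be the propagator of $u'=Nu$, and let $I_j=[2\pi j,2\pi(j+1)]$. For $x,y\in I_j$ the propagator is bounded, and
$$\cD_{y'}T(x,y)=\int_y^xT(x,x')\,\cD_{y'}N(x')\,T(x',y)\,dx'.$$
Eq.(11) shows that $\|\tilde T\|_r\lesssim\eps^{1/2}$ and $\av T-1=\int\av{NT}=O(\eps)$. So $\|T-1\|_r\lesssim\eps^{1/2}$. Inserting this in the last display shows that $T-1-\int N$ has a functional derivative of order $\eps\,w*1_{I_j}$. A second use of Eq.(11) gives, for the propagator $T_j$ across $I_j$,
$$\av{T_j}-1=\iint_{y<x\ {\rm in}\ I_j}\av{N(x)N(y)}\,dx\,dy+O(\eps^{3/2})=o(\eps).\eqno{(33)}$$
To obtain the last equality, note that the correlators concentrate at $x=y$. There $A_\pm^2=0$, while $A_+A_-$ and $A_-A_+$ both average to twice the unit matrix over $I_j$. The term of order $\eps$ is therefore proportional to the cross spectrum of $\rho$ and $\beta$ at $k=0$, which is zero.

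Now solve Eq.(26) across $I_j$ by variation of constants. In the terms in square brackets, $T$ can be replaced by $1$ with error $o(\eps)$, by Eq.(25). Insert Eq.(29), and use Eq.(28) to freeze $u$ in the terms with $z^2-1$ and with $Q$. Put $v=1-\nu/2$, $\tau_3={\rm diag}(1,-1)$, and $u_j=(u-F/2v)(2\pi j)$. The result is
$$u_{j+1}=(1+\Xi_j)u_j+\frac{i\pi\eps}{v}\binom10+o(\eps),\eqno{(34)}$$
$$\Xi_j=\frac1v\Big[T_j-1+2\pi i\eps\zeta\tau_3-\frac{i\kappa}2\int_{I_j}Q\,dx\Big].$$
The error is measured in $\|\cdot\|_1$ and is uniform in $j$, by stationarity. The factor $v\to1$ is the ratio of the group velocity to the phase velocity.

\step{White-noise limit} Introduce the slow coordinate $s=2\pi\eps j$. The estimates above give
$$\av{\Xi_j}=2\pi i\eps\zeta\tau_3+o(\eps),\qquad\|\cD_y\Xi_j\|_r\lesssim\eps^{1/2}\,[(w+w_1)*1_{I_j}](y).\eqno{(35)}$$
On an interval of slow length $\ell\le1$, consider the sums $X=\sum\Xi_j$ and $X^{(2)}=\sum_{j<j'}\Xi_{j'}\Xi_j$. Eq.(11) gives $\|X\|_r\lesssim\ell^{1/2}$. The functional derivative of $X^{(2)}$ is a sum of terms $\cD_y\Xi_j$ multiplied by partial sums, so Eq.(11) also gives $\|X^{(2)}\|_r\lesssim\ell$.

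The fluctuation of $X$ is asymptotically that of $\frac i2\int\tilde\rho A_+$. The terms with $Q$ and with $T_j-1-\int N$ have vanishing variance, by Eq.(11). So has the term with $\tilde\beta$, because its spectrum is sampled near $k=0$ in microscopic units.

Replace $\rho(x)$ by its conditional average given the white noise in a fixed microscopic window around $x$. This field has a finite range of dependence and obeys the central limit theorem. For the remainder, $\int\|\cD_y(\cdot)\|_2\,dy$ tends to zero as the window grows, by martingale convergence and Eq.(10). Hence $X$ converges to the increment of
$$X(s)=i\zeta\tau_3s+\frac{i\sigma}2\begin{pmatrix}B_0&B^*\\-B&-B_0\end{pmatrix}.\eqno{(36)}$$
Here $B_0$ and $B$ are independent real and complex Brownian motions, with $dB_0^2=|dB|^2=ds$ and $dB^2=0$.

To find the limit of $X^{(2)}$, cut the interval into $l$ equal pieces. Pairs in different pieces give a left-point Riemann sum for the iterated integral of $X(s)$. Pairs in the same piece have total variance $O(1/l)$, by Eq.(11). Their mean is $O(1/l)+o(1)$, since $w$ concentrates at the origin and therefore $\sum_{j'\ne j}|\av{\tilde\Xi_{j'}\tilde\Xi_j}|=o(\eps)$. Thus $X^{(2)}$ converges, jointly with $X$, to the iterated It\^o integral.

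These moment bounds and limits imply that the ordered products of $1+\Xi_j$ converge in law, uniformly on bounded intervals, to the solution of the It\^o equation $d\mathcal T=dX\,\mathcal T$. This is the linear case of the limit theorem for rough recursions [12], and the argument is short. Kolmogorov's criterion gives $|X|\le C\ell^\alpha$ and $|X^{(2)}|\le C\ell^{2\alpha}$ on all subintervals, with $\frac13<\alpha<\frac12$ and $C$ bounded in probability. Repeated bisection then shows that the product over a short interval is $1+X+X^{(2)}+O(\ell^{3\alpha})$. The same holds for $\mathcal T$. Since $3\alpha>1$, these errors sum to zero as the partition is refined.

On $-L\le s\le L$, the errors in Eq.(34) sum to $o(1)$. By variation of constants, every subsequential limit of the amplitudes satisfies
$$u(s)=\mathcal T(s)\Big[u(-L)+\int_{-L}^s\mathcal T^{-1}(s')\binom{i/2}{0}ds'\Big],\qquad\mathcal T(-L)=1.\eqno{(37)}$$
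By Eq.(20), $\av{|u(s)|^2}$ is bounded independently of $s$ and $L$. The same bound shows that $\av{u_+(s)}$ is the limit of the original, $x$-independent, average $\av{u_+}$.

\step{Disorder average} We use the invariant imbedding method of the theory of layered media [8]. It\^o's formula gives $\det\mathcal T=1$. For solutions without source it also gives
$$\frac d{ds}\big(|u_+|^2-|u_-|^2\big)=-2\,{\rm Im}\,\zeta\;|u|^2.\eqno{(38)}$$
Split $u=u^0+u^1$, where $u^0$ contains the source and has no incoming waves: $u^0_+(-L)=u^0_-(L)=0$. Eq.(38) shows that this boundary problem is uniquely solvable. It also gives $2\,{\rm Im}\,\zeta\int|u^1|^2\le|u_+(-L)|^2+|u_-(L)|^2$. So $u^1$ contributes $O(L^{-1/2})$ to the average of $\av{u_+(s)}$ over $[-L,L]$.

The boundary condition on the left implies
$$u^0_+=Ru^0_-+\alpha,\qquad R=\frac{\mathcal T_{12}}{\mathcal T_{22}},\qquad\alpha(s)=\frac{i}{2\mathcal T_{22}(s)}\int_{-L}^s\mathcal T_{22}\,ds'.$$
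The condition on the right implies similarly $u^0_-=R'u^0_++\alpha'$. By Eq.(38), $|R|<1$ and $|R'|<1$. Hence
$$u_+^0=\frac{\alpha+R\alpha'}{1-RR'}.$$
The pair $(R',\alpha')$ depends only on the noise to the right of $s$, and is independent of $(R,\alpha)$. Multiplying $dB$ by a constant phase in that region preserves its law, and multiplies both $R'$ and $\alpha'$ by this phase. Averaging over the phase gives $\av{u^0_+}=\av\alpha$. Finally, It\^o's formula gives
$$d\alpha=\frac i2\,ds+\alpha\Big[\Big(i\zeta-\frac{\sigma^2}4\Big)ds+\frac{i\sigma}2(dB_0+R\,dB)\Big].\eqno{(39)}$$
The stochastic term has zero mean, since $|R|<1$. Solving for $\av\alpha$, averaging over $s$ and letting $L\to\infty$, we obtain
$$\lim_{\eps\to0}\av{u_+}=-\frac1{2(\zeta+i\sigma^2/4)}.\eqno{(40)}$$
By Eqs.(16) and (23), $\av{e^{-ix}P}-\av{u_+}=-\frac12\av{e^{-ix}f}\to0$. This completes the proof of Eq.(15).

\step{Line shape} We return to physical units. The spectral theorem gives
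$$\chi(q,\omega)=\chi(q,0)\int\frac{\omega'^2}{\omega'^2-\omega^2}\,S_q(d\omega'),$$
where $S_q$ is a probability measure on $\omega'>0$, proportional to $-{\rm Im}\,\chi(q,\omega')\,d\omega'/\omega'$. The quantity $-\chi(q,0)$ lies between $[V(q)+\max g]^{-1}$ and $[V(q)+g_0]^{-1}$, so $\chi(q,0)/\kappa\to-1$. Eq.(15) is therefore the convergence of the Stieltjes transform of the rescaled measure. In the variable $\xi=(\omega-\omega_q)/\Gamma_q$, we have the weak limit
$$S_q\longrightarrow\frac1\pi\,\frac{d\xi}{1+\xi^2}.\eqno{(41)}$$
The Lorentzian exhausts the compressibility sum rule. It carries the fraction $1/(n_0\av{1/n})$ of the $f$-sum rule. The harmonic mean of $n$ that appears here is familiar from Leggett's formula for the superfluid fraction [13].

\sect{4. The damping coefficient}

\step{Positivity} Screening removes the spectrum of $n$ at $k=0$, so we must check that it does not also remove that of $1/n$. We use a variance bound in the spirit of Ref.[14].

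Shift the white noise by a constant $\lambda$ on an interval $I$ of length $l$. Let $\mathcal M$ be the resulting change of $\int\av{\rho(x)}dx$, which is finite by Eq.(7). By the Cameron--Martin formula, the shift is equivalent to the weight $\exp[\lambda W(I)-\lambda^2l/2]$. The weights of adjacent intervals are independent, with variance $e^{\lambda^2l}-1$. Take $\mathcal N$ adjacent intervals. The covariance of the sum of their weights with the integral of $\rho$ over their union is $\mathcal N\mathcal M+o(\mathcal N)$. The Cauchy--Schwarz inequality gives, as $\mathcal N\to\infty$,
$$\sigma^2\av\rho^2\,l\,(e^{\lambda^2l}-1)\ge\mathcal M^2.\eqno{(42)}$$
By Eq.(7), $\mathcal M/l\to\av\rho_\lambda-\av\rho$ as $l\to\infty$, where $\av\rho_\lambda$ is calculated with the noise shifted on the whole line. As $\lambda\to\infty$ the potential saturates at a constant, so $\av\rho_\lambda\to m/n_0$.

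On the other hand, $n$ is not constant. Otherwise Eq.(6) would give $U=p*U$, and $U$ would be constant. Jensen's inequality then gives $\av\rho>m/n_0$. Hence $\mathcal M\neq0$ for suitable $\lambda$ and $l$, and $\sigma^2>0$ for every $\gamma_0>0$.

\step{Weak disorder} We start from the identity
$$\frac1n=\frac2{n_0}-\frac n{n_0^2}+\frac{(n-n_0)^2}{n_0^2\,n}.\eqno{(43)}$$
The spectrum of $n$ vanishes at $k=0$, so only the last term contributes to $\sigma^2$. This holds at any disorder strength.

As $\gamma_0\to0$, let $n^{(1)}=-[g(n_0)+V]^{-1}Z$. Differentiating Eq.(6) shows that $\cD_y(n-n^{(1)})$ is $o(\gamma_0^{1/2})$ in every $\|\cdot\|_r$. It is also bounded by $\gamma_0^{1/2}$ times a fixed kernel in $L^1\cap L^2$. By Eq.(11) and dominated convergence, the last term of Eq.(43) can be replaced by $(n^{(1)})^2/n_0^3$, with an error $o(\gamma_0^2)$ in $\sigma^2$. Wick's theorem gives
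$$\sigma^2=\frac{2\gamma_0^2}{n_0^4}\int\frac{dk}{2\pi}\,\frac{C(k)^2}{[g(n_0)+V(k)]^4}+o(\gamma_0^2).\eqno{(44)}$$
There is no term of order $\gamma_0$.

This explains why lowest-order calculations fail as $q\to0$. To first order in $\gamma_0$, the density spectrum is $\gamma_0C(k)/[g(n_0)+V(k)]^2$. The golden rule samples it at $k=2q$, where it falls as $\gamma_0/\ln^2qa$. Eq.(44) has no such suppression. It is produced by pairs of Fourier components with nearly opposite wavevectors, which are only partly screened. Comparing the two terms suggests a crossover at $\ln^2qa\propto1/\gamma_0$. This last statement is an estimate, since our limit is taken at fixed $\gamma_0$.

\sect{5. Conclusions}

We obtained the long-wavelength plasmon of the Coulomb wire (1) at arbitrary $\gamma_0$. The line is Lorentzian, and its complex frequency is
$$\omega_p=q\,\sqrt{\frac{V(q)+d\av\mu/dn_0}{m\av{1/n}}}\;\Big[1-\frac i4\,\sigma^2q+o(q)\Big].\eqno{(45)}$$
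All parameters are static averages over the equilibrium density. As $q\to0$, disorder lowers the plasma frequency by the factor $(n_0\av{1/n})^{-1/2}<1$. The ratio of damping to frequency vanishes linearly in $q$, so there is no overdamping. The damping scales as $q^2|\ln qa|^{1/2}$, with a coefficient of order $\gamma_0^2$ at weak disorder. This replaces the law $\gamma_0q^2|\ln qa|$ of Ref.[4]. It also exceeds the golden-rule rate by a factor that diverges as $q\to0$.

The proof concerns the harmonic hydrodynamic theory. Electron backscattering at $2k_F$ and the anharmonic processes of Refs.[6,7] are outside this model, as are potentials that deplete the wire. We have not bounded the rate of convergence of the width. The small parameter $\kappa$ is only logarithmic in $q$, so this convergence may be slow.

\sect{References}

\noindent[1] Q.P.Li, S.Das Sarma, R.Joynt, Phys.Rev.B 45, 13713, (1992)

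\noindent[2] S.Das Sarma, E.H.Hwang, Phys.Rev.B 54, 1936, (1996)

\noindent[3] P.Kopietz, G.E.Castilla, Phys.Rev.B 59, 9961, (1999)

\noindent[4] I.Grosu, L.Tugulan, arXiv:0811.3692, (2008)

\noindent[5] A.Gramada, M.E.Raikh, arXiv:cond-mat/9606113, (1996)

\noindent[6] M.Bard, I.V.Protopopov, A.D.Mirlin, arXiv:1906.03968, (2019)

\noindent[7] A.A.Dontsov, D.N.Aristov, A.P.Dmitriev, arXiv:2403.15930, (2024)

\noindent[8] J.-P.Fouque, J.Garnier, G.Papanicolaou, K.S\o lna, ``Wave propagation and time reversal in randomly layered media'', Springer, New York, (2007)

\noindent[9] R.L.Schilling, R.Song, Z.Vondra\v cek, ``Bernstein functions'', Ch.7, De Gruyter, Berlin, (2012)

\noindent[10] D.Nualart, ``The Malliavin calculus and related topics'', Springer, Berlin, (2006)

\noindent[11] R.R.Coifman, G.Weiss, ``Transference methods in analysis'', American Mathematical Society, Providence, (1977)

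\noindent[12] D.Kelly, Ann.Appl.Probab.26, 425, (2016); arXiv:1402.3188

\noindent[13] A.J.Leggett, Phys.Rev.Lett.25, 1543, (1970)

\noindent[14] J.Wehr, M.Aizenman, J.Stat.Phys.60, 287, (1990)

\end{document}
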